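\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newcommand{\sca}[2]{\langle #1, #2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\sl #2}\par\medskip}
\newcommand{\prf}[1]{\par\smallskip\noindent{\it #1}}
\newcommand{\eop}{\hfill$\square$\par\smallskip}

\begin{document}

\centerline{\bf\large When must a shell containing the support of a}
\smallskip
\centerline{\bf\large Radon transform contain an ellipsoid?}
\medskip
\centerline{(Claude. Autonomous unpublished manuscript)}

\begin{abstract}
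Let $K\subset D$ be convex bodies in $\R^n$, and suppose that some distribution $f\ne0$ supported in $D$ has vanishing Radon transform on the hyperplanes that meet the interior of $K$. Boman proved that $D$ is an ellipsoid if $K=D$, and H\"agg proved that an ellipse lies between $K$ and $D$ if $n=2$. For symmetric bodies with $D\subset\lambda K$ we show, in every dimension, that an ellipsoid lies between $K$ and $\lambda D$. If $n=3$, one lies between $K$ and $D$. This exact statement is false for every $n\ge4$, and false even for symmetric bodies for every $n\ge5$.
\end{abstract}

\sect{1. Introduction.}
Let $f_0$ be the distribution in $\R^n$ with Fourier transform $\cos|\xi|$. It is supported in the closed unit ball, and the formula $\widehat{Rf}(\w,\tau)=\widehat f(\tau\w)$ gives its Radon transform on the hyperplanes $x\cdot\w=p$:
\[
Rf_0(\w,p)=\tfrac12\big(\delta(p-1)+\delta(p+1)\big),\qquad \w\in S^{n-1}.
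\]
Thus $f_0$ cannot be detected from the hyperplanes that meet the open ball.

Let $K\subset D$ be convex bodies, that is, compact convex sets with non-empty interior. We call $f\neq0$ a {\it null distribution} for $(K,D)$ if $f$ is supported in $D$ and $Rf$ vanishes on the open set of hyperplanes meeting the interior of $K$. If a solid ellipsoid $E$ satisfies $K\subset E\subset D$, then an affine image of $f_0$ is a null distribution. Our subject is the converse, which we call the {\it ellipsoid criterion}.

Boman proved the criterion when $K=D$, first for symmetric bodies ($D=-D$) in \cite[Theorem 1]{B1} and then in general in \cite{B2}. He conjectured that in the plane null functions always exist when $K$ lies in the interior of $D$; see \cite[Conjecture 1.2]{B2} and \cite[Conjecture 7.1]{ABKVY}. H\"agg \cite{Ha} recently disproved this by establishing the criterion for all pairs in the plane. (His formulation, with open sets and smooth functions, is equivalent to ours by mollification.) His proof uses a Hardy space model and pencils of two self-adjoint operators, and it is confined to $n=2$.

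In arbitrary dimension we prove the following.

\stm{Theorem 1.}{Let $K$ and $D$ be symmetric convex bodies in $\R^n$, $n\ge2$, with $K\subset D\subset\lambda K$. If $(K,D)$ has a null distribution, then there is an ellipsoid $E$ such that $K\subset E\subset\lambda D$.}

The case $\lambda=1$ is the main theorem of \cite{B1}. For $\lambda>1$ the Banach--Mazur distance from $D$ to the ball is at most $\lambda^2$, whatever the dimension. In three dimensions nothing is lost.

\stm{Theorem 2.}{A pair of symmetric convex bodies $K\subset D$ in $\R^3$ has a null distribution if and only if there is an ellipsoid $E$ with $K\subset E\subset D$.}

It is natural to expect the criterion to hold in all dimensions. It does not. We write $\rho_K(\xi)=\max\{x\cdot\xi;\ x\in K\}$ for the supporting function of $K$.

\stm{Theorem 3.}{Let $n\ge4$. There are smooth functions $\alpha<\beta$ on $S^{n-1}$ and a number $c>0$ such that, for all small $\ep>0$, the convex bodies $K$ and $D$ with $\rho_K=1+\ep\alpha$ and $\rho_D=1+\ep\beta$ on $S^{n-1}$ have the following properties.

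{\rm (i)} There is a smooth function $f\ne0$, supported in the interior of $D$, whose integral over every hyperplane meeting $K$ is zero.

{\rm (ii)} No ellipsoid $E$ satisfies $K\subset E\subset(1+c\ep)D$.

\noindent If $n\ge5$, then $K$ and $D$ can be taken symmetric.}

\noindent{\it Remark.}
Here $D\subset\lambda K$ with $\lambda=1+O(\ep)$. So for $n\ge5$ the body $\lambda D$ in Theorem 1 cannot be replaced by $(1+o(\lambda-1))D$. Together with \cite{Ha}, Theorems 2 and 3 decide the criterion except in two cases, which we leave open: non-symmetric bodies in $\R^3$ and symmetric bodies in $\R^4$.

\smallskip
For some classical bodies the criterion does hold in every dimension. The case $n=2$, $r=\infty$ of the next statement is H\"agg's threshold for squares.

\stm{Corollary 1.}{Let $D$ be the unit ball of $\ell^r$ in $\R^n$, $1\le r\le\infty$, and let $0<t\le1$. Then $(tD,D)$ has a null distribution if and only if $t\le n^{-|1/2-1/r|}$.}

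\prf{Proof.}
The function $\rho_D$ is the $\ell^{r'}$ norm, where $1/r+1/r'=1$. If there is a null distribution, the inequalities \eqref{rad} below, applied to the standard basis, give $t^2n\le n^{2/r'}$ and $t^2n^{2/r'}\le n$. This is the stated bound. Conversely, if the bound holds, a Euclidean ball fits between $tD$ and $D$. \eop

In Section 2 we attach to a null distribution a plurisubharmonic function, which in turn assigns an interval to each point of $\R^n$. The problem becomes that of finding a quadratic form with values in these intervals. In Section 3 we show that the intervals obey Lagrange's interpolation formula along polynomial curves. Straight lines then give Theorem 1, and conics give Theorem 2 (Section 4). In Section 5 we construct a plurisubharmonic function of five variables for which no such quadratic form exists, and in Section 6 we pass from this function back to a Radon transform.

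Several ideas are borrowed. Section 3 was suggested by the theorem of Alexander--Wermer \cite{AW} and S{\l}odkowski \cite{Sl} on polynomial hulls with convex fibres. The passage from \eqref{rad} to an ellipsoid is Kwapie\'n's argument \cite{Kw}. Helly's theorem is used for polynomial selections as in \cite{W}, and the gluing by maxima in Section 5 goes back to Richberg \cite{Ri}.

\sect{2. The indicator of a null distribution.}
For a compactly supported distribution $f$ and $\w\in S^{n-1}$, define $R_\w f$ on $\R$ by $\sca{R_\w f}{\varphi}=\sca f{\varphi(x\cdot\w)}$. This depends continuously on $\w$. Hence $Rf$ vanishes in an open set if and only if each $R_\w f$ vanishes in the corresponding section of that set; see the proof of \cite[Lemma 2]{B1}.

We call a plurisubharmonic function $h\not\equiv-\infty$ on $\C^n$ {\it admissible} if
\[
h(t\zeta)=t^2h(\zeta)\quad(t\in\R\setminus\{0\}),\qquad h(e^{\pm i\pi/4}x)\le0\quad(x\in\R^n).
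\]
Upper semicontinuity then gives $h(0)=0$ and $h(\zeta)\le C|\zeta|^2$. Put
\[
H(w,\zeta)=h(\sqrt w\,\zeta),\qquad w\in\C,
\]
which does not depend on the choice of the root. As a function of $w$ this is subharmonic and positively homogeneous of degree one. It is not $-\infty$ for all $w\ne0$, since $h(0)=0$. Such a function is finite and convex, because on the unit circle it satisfies $g''+g\ge0$. Hence
\[
H(w,\zeta)=\max\{\re(ws);\ s\in I(\zeta)\}
\]
for a non-empty compact convex set $I(\zeta)\subset\C$, and $I(\tau\zeta)=\tau^2I(\zeta)$ for $\tau\in\C$. For real $x$ we have $H(\pm i,x)\le0$, so $I(x)$ is a real interval:
\[
I(x)=[A(x),B(x)],\qquad B(x)=h(x),\quad A(x)=-h(ix).
\]

We shall use the following form of the two constants theorem. Let $u$ be plurisubharmonic near the ball $|\zeta-x^0|\le r$, where $x^0$ is real. If $u\le M_1$ in the ball and $u\le M_0\le M_1$ at its real points, then
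\begin{equation}\label{two}
u(x+iy)\le M_0+3(M_1-M_0)|y|/r,\qquad |x+iy-x^0|\le r/4 .
\end{equation}
To see this, consider $z\mapsto u(x+zy/|y|)$ in the upper half disk of radius $r/2$. The harmonic measure of the arc at $i|y|$ is $(4/\pi)\arctan(2|y|/r)$.

\stm{Lemma 1.}{Let $K\subset D$ be symmetric and put $a=\rho_K^2$, $b=\rho_D^2$. If $(K,D)$ has a null distribution, then there is an admissible function for which $a\le A\le B\le b$ on $\R^n$.}

\prf{Proof.}
As in \cite[Lemma 1]{B1} we may take the null distribution $f$ even: use its even part if that is non-zero, and $\partial f/\partial x_1$ otherwise. The even entire function
\[
G(\zeta)=\sca f{e^{(x\cdot\zeta)^2}}
\]
is $O(e^{C|\zeta|^2})$. It is not identically zero, since its Taylor coefficients are non-zero multiples of the even moments of $f$. Put $u_t(\zeta)=t^{-2}\log|G(t\zeta)|$, and let $h$ be the upper semicontinuous regularization of $\limsup_{t\to+\infty}u_t$. This is Lelong's indicator of $G$ \cite{LG}. It is plurisubharmonic, even, and homogeneous of degree two. If $\tau\mapsto G(\tau\zeta)$ is not identically zero, the mean of $u_t(\tau\zeta)$ over $|\tau|=1$ is at least $-o(1)$. So $h\not\equiv-\infty$ by Fatou's lemma.

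We have $G(\tau\w)=\sca{R_\w f}{e^{\tau^2p^2}}$, and $R_\w f$ is supported where $a(\w)\le p^2\le b(\w)$. Insert a cutoff function supported near this set, with bounds on its derivatives independent of $\w$. For every $\delta>0$ we obtain
\[
\log|G(\tau x)|\le\max\big(a(x)\re\tau^2,\ b(x)\re\tau^2\big)+\delta|\tau x|^2+C_\delta,\qquad x\in\R^n,\ \tau\in\C .
\]
The $u_t$, $t\ge1$, are locally uniformly bounded above. Applying \eqref{two} to $u_t(e^{i\theta}\zeta)$ in small balls, we see that the estimate survives the regularization:
\[
h(e^{i\theta}x)\le\max\big(a(x)\cos2\theta,\ b(x)\cos2\theta\big).
\]
Now take $\theta=\pm\pi/4$, $0$ and $\pi/2$. \eop

\sect{3. Interpolation along polynomial curves.}
Let $\xi(t)=xt^d+\dots$ be a polynomial of degree at most $d$ with coefficients in $\R^n$. Let $t_0,\dots,t_{2d}$ be distinct real numbers, and put $\Pi(t)=\prod_j(t-t_j)$. By Lagrange's formula every quadratic form $Q$ satisfies $Q(x)=\sum_jQ(\xi(t_j))/\Pi'(t_j)$. The intervals $I$ satisfy the same formula as an inclusion.

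\stm{Proposition 1.}{For every admissible function,
\[
I(x)\subset\sum_{j=0}^{2d}\frac{I(\xi(t_j))}{\Pi'(t_j)} .
\]}

\prf{Proof.}
Let $m_j=H(1/\Pi'(t_j),\xi(t_j))$ be the right end point of the $j$th interval in the sum. It suffices to show that $B(x)\le\sum m_j$. The left end points are then handled by the admissible function $h(i\zeta)$, whose intervals are $-I$.

The function
\[
u(z)=H\big(i/\Pi(z),\xi(z)\big)
\]
is subharmonic for $\im z>0$. At real points other than the $t_j$ its upper limit is at most $0$. Moreover $u\le C/|z-t_j|$ near $t_j$, and $u\le C/|z|$ near infinity. By homogeneity and upper semicontinuity,
\[
\limsup_{y\to+0}\ y\,u(t_j+iy)\le m_j .
\]
Put $P_j(z)=\im z/|z-t_j|^2$ and $v=u-\sum(m_j+\delta)P_j$, where $\delta>0$. Near $t_j$ the function $v$ is bounded above on the real axis and on the vertical segment issuing from $t_j$. The Phragm\'en--Lindel\"of theorem, applied in the two right angles at $t_j$, shows that $v$ is bounded above near $t_j$. Thus $v$ is bounded above in the half plane, and its boundary values are at most $0$ except at finitely many points. Hence $v\le0$, and therefore $u\le\sum m_jP_j$.

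Now let $z\to\infty$. Write $\xi(z)=z^d\xi_1(1/z)$ and $z^{2d+1}/\Pi(z)=\pi_1(1/z)$, so that $\xi_1(0)=x$ and $\pi_1(0)=1$. The function $k(s)=H(\pi_1(s),\xi_1(s))$ is subharmonic near $s=0$, and
\[
k(0)=B(x),\qquad k(-i/y)=y\,u(iy)\le\sum m_j\,yP_j(iy).
\]
A segment is not thin at its end point \cite[Section 3.8]{Ra}, so $k(0)=\limsup_{y\to+\infty}k(-i/y)$. Since $yP_j(iy)\to1$, the proposition follows. \eop

For the line $\xi(t)=y+tx$ with nodes $0,\pm1$ we obtain
\begin{equation}\label{par}
\begin{split}
\tfrac12\big(B(x+y)+B(x-y)\big)&\ge B(x)+A(y),\\
\tfrac12\big(A(x+y)+A(x-y)\big)&\le A(x)+B(y).
\end{split}
\end{equation}

\sect{4. Construction of the ellipsoid.}
In this section $K\subset D$ are symmetric and have a null distribution, and $a,b,A,B$ are as in Lemma 1.

\prf{Proof of Theorem 1.}
Let $x_1,\dots,x_m\in\R^n$, and let $\epsilon_j$ be independent random signs. Induction on $m$ in \eqref{par} gives $\E B(\sum\epsilon_jx_j)\ge\sum A(x_j)$ and $\E A(\sum\epsilon_jx_j)\le\sum B(x_j)$. Hence
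\begin{equation}\label{rad}
\sum a(x_j)\le\E\,b\Big(\sum\epsilon_jx_j\Big),\qquad \E\,a\Big(\sum\epsilon_jx_j\Big)\le\sum b(x_j).
\end{equation}
Replace each $x_j$ by $k$ copies of $x_j/\sqrt k$ and let $k\to\infty$. The fourth moments stay bounded. By the central limit theorem, \eqref{rad} remains true with $\sum\epsilon_jx_j$ replaced by a centered Gaussian vector $\Gamma$ with covariance $\sum x_jx_j^t$. Since $b\le\lambda^2a$, an identity $\sum x_jx_j^t=\sum y_ky_k^t$ therefore implies
\begin{equation}\label{gauss}
\sum a(x_j)\le\E\,b(\Gamma)\le\lambda^2\E\,a(\Gamma)\le\lambda^2\sum b(y_k).
\end{equation}
For a real symmetric matrix $S$ define
\[
N(S)=\inf\Big\{\lambda^2\sum b(y_k)-\sum a(x_j);\ \ S=\sum y_ky_k^t-\sum x_jx_j^t\Big\}.
\]
This function is subadditive and positively homogeneous. By \eqref{gauss} we have $N(0)=0$, so $N$ is finite. The Hahn--Banach theorem gives a linear form $\ell\le N$. The quadratic form $Q(x)=\ell(xx^t)$ satisfies $a\le Q\le\lambda^2b$, so $\sqrt Q$ is the supporting function of an ellipsoid between $K$ and $\lambda D$. \eop

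We turn to $n=3$. Since $A\ge0$, the first inequality in \eqref{par} shows that $B$ is midpoint convex. Being locally bounded, it is convex, and hence differentiable at some point $e\ne0$. Choose linear coordinates $x=(y,s)\in\R^2\times\R$ with $e=(0,1)$. The quadratic form
\[
Q_0(y,s)=B(e)s^2+s\,y\cdot\nabla_yB(e)
\]
has the same value and gradient at $e$ as $B$. The function $h-\re Q_0$ is admissible, with intervals $I_0=I-Q_0$. Their right end points $B_0=B-Q_0$ satisfy $B_0(ce+x)=o(|x|)$ as $x\to0$, for each real $c\ne0$. This allows us to drop one node in Proposition 1.

\stm{Lemma 2.}{Let $\xi(t)=ce\,t^d+\dots$ be a real polynomial curve with $c\ne0$. Let $t_1,\dots,t_{2d}$ be distinct real numbers and put $\Pi(t)=\prod(t-t_j)$. Then
\[
0\in\sum_{j=1}^{2d}\frac{I_0(\xi(t_j))}{\Pi'(t_j)} .
\]}

\prf{Proof.}
Add a node $\tau$ with $|\tau|$ large. Since $B_0(ce)=0$ and $\Pi(\tau)>0$, Proposition 1 gives
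\[
0\le\frac{B_0(\xi(\tau))}{\Pi(\tau)}+\sum_j\max\frac{I_0(\xi(t_j))}{\Pi'(t_j)(t_j-\tau)} .
\]
The first term equals $(1+o(1))B_0(ce+O(1/\tau))=o(1/|\tau|)$. Multiply by $|\tau|$, and let $\tau\to-\infty$ and $\tau\to+\infty$. \eop

\prf{Proof of Theorem 2.}
Sufficiency was noted in Section 1. For necessity, put
\[
J(x)=[a(x)-Q_0(x),\ b(x)-Q_0(x)]\supset I_0(x).
\]
We seek a quadratic form $Q_1$ on $\R^2$ such that $Q_1(y)\in J(y,s)$ whenever $y\ne0$. By continuity we then have $a\le Q_0+Q_1\le b$ everywhere, which gives the ellipsoid.

Each point $x=(y,s)$ confines $Q_1$ to a closed slab in the three-dimensional space of binary quadratic forms. This slab does not change if $x$ is multiplied by a non-zero scalar. Three slabs with pairwise non-proportional $y$ have compact intersection. By Helly's theorem it is enough to satisfy the conditions at any four points $x^j=(y^j,s_j)$.

Suppose first that the $y^j$ lie on at most three lines through the origin. Rescale so that proportional $y^j$ are equal. The values of $Q_1$ at the distinct $y^j$ can be prescribed freely. By Lemma 2 with $\xi(t)=(y,t)$, the intervals $J(y,s)$ with the same $y$ meet pairwise, and hence have a common point. This settles the first case.

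Suppose next that the $y^j$ are pairwise non-proportional. Since $J$ is continuous, we may perturb the $s_j$ and assume that no three of the $x^j$ are linearly dependent. Counting unknowns, we find a linear form $l$ and a quadratic form $m$ on $\R^2$, not both zero, with
\[
m(y^j)=s_j\,l(y^j),\qquad j=1,\dots,4 .
\]
Here $l\ne0$, since otherwise $m$ would vanish on four lines. Also $l$ does not divide $m$, since otherwise three of the $x^j$ would lie in the plane $s=(m/l)(y)$. In particular $l(y^j)\ne0$ for all $j$.

Choose a basis $y',y''$ with $l(y')=1$ and $l(y'')=0$, and rescale the $x^j$ so that $y^j=y'+t_jy''$. The curve
\[
\xi(t)=\big(y'+ty'',\ m(y'+ty'')\big)
\]
has leading term $m(y'')e\,t^2\ne0$, and $\xi(t_j)=x^j$. Lemma 2 provides $w_j\in J(x^j)$ with $\sum w_j/\Pi'(t_j)=0$. This says that the polynomial interpolating the $w_j$ at the four nodes has degree at most two. It is therefore of the form $Q_1(y'+ty'')$, and this $Q_1$ satisfies the four conditions. \eop

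\sect{5. An admissible function of five variables.}
We index the coordinates of $\C^5$ by $\Z/5\Z$. Let $U_+$ consist of the five cyclic shifts of $(1,0,2,2,0)$. Let $U_-$ consist of the basis vectors $e_0,\dots,e_4$ and $\one=(1,1,1,1,1)$. Put $U=U_+\cup U_-$ and $\sigma=\pm1$ on $U_\pm$. We have
\begin{equation}\label{rel}
\sum_{u\in U_+}uu^t=5\sum_je_je_j^t+4\,\one\one^t ,
\end{equation}
so no quadratic form agrees with $\sigma$ on $U$. Nevertheless:

\stm{Proposition 2.}{There is a continuous admissible function on $\C^5$ such that $I(u)=\{\sigma(u)\}$ for all $u\in U$.}

The function will be glued together from pieces, each of which has the right values at the points of $U$ near which it is used. The gluing is governed by the quadratic map $q:\C^5\to\C^5$ with components
\[
q_j(x)=x_{j+1}x_{j+2}+x_{j-1}x_{j-2}-2x_{j-1}x_{j+1}.
\]
Note that $q$ and $U$ are compatible with the cyclic shifts and with the reflection $j\mapsto-j$.

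\stm{Lemma 3.}{The zero set $Z$ of $q$ is the union of the lines $\C u$, $u\in U$, and $dq$ has rank four at each $u\in U$.}

\prf{Proof.}
Substitution shows that $q=0$ on $U$. Conversely, let $q(x)=0$. If no coordinate of $x$ vanishes, the numbers $z_j=x_{j+2}/x_{j-1}$ satisfy $z_j=2-1/z_{j-1}$. Unless all of them equal $1$, this gives $1/(z_j-1)=1+1/(z_{j-1}-1)$, contradicting periodicity. Hence $x\in\C\one$.

Otherwise we may assume $x_0=0$. The equations then read
\[
x_2x_3=x_3(x_4-2x_1)=x_2(x_1-2x_4)=x_1x_2+x_3x_4-2x_1x_4=0 .
\]
By reflection we may assume $x_2=0$. If $x_3=0$, then $x_1x_4=0$. If $x_3\ne0$, then $x_4=2x_1$ and $x_1(x_3-2x_1)=0$. So $x$ is a multiple of $e_1$, $e_4$, $e_3$ or $(0,1,0,2,2)$.

The differentials at $e_0$ and at $(1,0,2,2,0)$ are
\begin{gather*}
(0,\ x_4-2x_2,\ x_1,\ x_4,\ x_1-2x_3),\\
(2x_1+2x_4,\ 2x_3+x_4-4x_0,\ 2x_4-3x_1,\ 2x_1-3x_4,\ x_1+2x_2-4x_0),
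\end{gather*}
and both have one-dimensional kernel. At $\one$ the differential is the circulant map with components $x_{j+2}+x_{j-2}-x_{j+1}-x_{j-1}$. It has the simple eigenvalue $0$, and its other eigenvalues are $\pm\sqrt5$. \eop

Up to a factor, \eqref{rel} is the only linear relation among the matrices $uu^t$, $u\in U$. Indeed, the entries $(j,j+1)$ determine the coefficients of $U_+$ from that of $\one$, and the diagonal determines the rest. So any ten of these matrices are independent, and there are real quadratic forms $\ell_0,\dots,\ell_4$ with
\[
\ell_j=\sigma\quad\text{on }U\setminus\{e_j\}.
\]
We claim that
\begin{equation}\label{key}
|q_jq_k(\ell_j-\ell_k)|\le C|q|^3\quad\text{on }\C^5 .
\end{equation}
By homogeneity it is enough to consider $|\zeta|=1$ near $Z$. There $|q|$ is comparable to $\delta=\dist(\zeta,Z)$, by Lemma 3. Near $\C u$ with $u\ne e_j,e_k$, each of the three factors on the left is $O(\delta)$. Near $\C e_j$ we have $q_k=O(\delta)$ and $q_j=O(\delta^2)$, because $q_j$ does not involve $x_j$. The case of $\C e_k$ is symmetric, so \eqref{key} holds.

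For $y\in\C^5\setminus\{0\}$ put $\gamma(y)=|y\cdot y|/|y|^2$, where $y\cdot y=\sum y_j^2$. Thus $\gamma\le1$, with equality exactly on the complex multiples of real vectors.

\stm{Lemma 4.}{The function
\[
\psi(y)=\big(|\re y|^2+(\re\sqrt{y\cdot y}\,)^2\big)^{1/2}
\]
is continuous, plurisubharmonic, positively homogeneous of degree one, and zero on $i\R^5$. Near each point where $\gamma<1$, the function $\psi-c|y|^2$ is plurisubharmonic for some $c>0$.}

\prf{Proof.}
Where $y\cdot y\ne0$, the map $Y=(y,\sqrt{y\cdot y}\,)\in\C^6$ is locally holomorphic, and $\psi=|X|$ with $X=\re Y$. So $\psi$ is plurisubharmonic there. A continuous function that is plurisubharmonic outside a proper analytic subset is plurisubharmonic everywhere. Only the last assertion remains, and for the same reason it suffices to bound the Levi form from below, locally uniformly, outside $y\cdot y=0$.

If $\gamma(y)<1$, then $X\ne0$. Write the derivative of $Y$ in the direction $\dot y$ as $\dot Y=\mu X+V$, with $\mu\in\C$ and $V$ orthogonal to $X$. The Levi form of $\psi$ in the direction $\dot y$ is $|V|^2/(4|X|)$. Let $[\cdot,\cdot]$ be the bilinear form on $\C^6$ with diagonal $(1,1,1,1,1,-1)$. Then $[Y,Y]=0$, and hence
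\[
[Y,\dot Y]=0,\qquad [Y,X]=\tfrac12[Y,\overline Y]=\tfrac12(1-\gamma)|y|^2 .
\]
It follows that $|\mu|(1-\gamma)|y|^2\le2|Y||V|$. So $|\dot y|\le|\dot Y|\le C|V|$, locally uniformly where $\gamma<1$. \eop

\prf{Proof of Proposition 2.}
Let $\nu$ range over $*,0,1,\dots,4$. Define closed cones $\Gamma_\nu$ and open cones $\Omega_\nu\supset\Gamma_\nu$ in $\C^5\setminus\{0\}$ by
\begin{align*}
\Gamma_*&=\{\gamma\ge\tfrac12\},&\Gamma_j&=\{\gamma\le\tfrac12,\ |y_j|\ge|y|/3\},\\
\Omega_*&=\{\gamma>\tfrac14\},&\Omega_j&=\{\gamma<\tfrac34,\ |y_j|>|y|/4\}.
\end{align*}
The $\Gamma_\nu$ cover $\C^5\setminus\{0\}$. On $q^{-1}(\Omega_*)$ we use the holomorphic function
\[
\ell_*=\sum_kq_k^2\,\ell_k\Big/\sum_kq_k^2 ,
\]
which is homogeneous of degree two and real at real points. From \eqref{key} we get
\begin{equation}\label{near}
|\ell_\nu-\ell_j|\le C|q|\qquad\text{if } q\in\Omega_\nu\text{ and }|q_j|\ge|q|/3 .
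\end{equation}
Since some $j$ always satisfies the last condition, there is $C_0>0$ such that $|\ell_\nu-\ell_\mu|\le C_0|q|$ whenever $q\in\Omega_\nu\cap\Omega_\mu$.

Choose smooth functions $0\le\chi_\nu\le1$ on $\C^5\setminus\{0\}$, positively homogeneous of degree zero, equal to $1$ on $\Gamma_\nu$ and supported in $\Omega_\nu$. Put
\[
\psi_\nu(y)=M\psi(y)-2C_0|y|\big(1-\chi_\nu(y)\big),\qquad y\in\Omega_\nu .
\]
Within $\Omega_\nu$ the last term is supported where $\gamma\le3/4$. By Lemma 4, compactness and homogeneity, all the $\psi_\nu$ are plurisubharmonic if $M$ is large. For $\zeta\notin Z$ define
\[
h(\zeta)=\max\big\{\re\ell_\nu(\zeta)+\psi_\nu(q(\zeta));\ \ \nu\text{ such that }q(\zeta)\in\Omega_\nu\big\}.
\]
An index $\nu$ with $\chi_\nu(q)=0$ never gives the maximum, since it is beaten by any $\mu$ with $q\in\Gamma_\mu$. So $h$ is locally the maximum of a fixed finite family of continuous plurisubharmonic functions. It is even and homogeneous of degree two.

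By \eqref{near} we have $|h-\re\ell_j|\le C|q|$ when $|q_j|\ge|q|/3$. Let $\zeta$ tend to $\tau u$, where $u\in U$ and $\tau\ne0$. An index $j$ with $e_j=u$ eventually fails this condition, because $q_j=O(|q|^2)$ there. For every other $j$ we have $\ell_j(\tau u)=\sigma(u)\tau^2$. Hence $h$ extends continuously to $Z$, with
\[
h(\tau u)=\sigma(u)\re\tau^2,
\]
and the extension is plurisubharmonic. In particular $I(u)=\{\sigma(u)\}$.

Finally, let $\zeta=e^{\pm i\pi/4}x\notin Z$ with $x$ real. Then $q(\zeta)\in i\R^5$ and $\gamma=1$, so only $\nu=*$ occurs. Both $\re\ell_*(\zeta)$ and $\psi_*(q(\zeta))$ vanish. Thus $h(\zeta)=0$, and $h$ is admissible. \eop

\sect{6. The counterexamples.}
We now prove Theorem 3. Points of $\R^{n+1}$ are written $v=(\xi,p)$. First we place the configuration $U$ on the cone $p^2=|\xi|^2$.

\stm{Lemma 5.}{For $n\ge4$ there are a linear map $T:\R^{n+1}\to\R^5$, finitely many vectors $v_i=(\w_i,1)$ with $\w_i\in S^{n-1}$, and numbers $\kappa_i\ne0$, such that
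\begin{equation}\label{rel2}
\sum\kappa_iv_iv_i^t=0
\end{equation}
and $Tv_i$ is a non-zero multiple of a point $u\in U$ with $\sigma(u)\kappa_i>0$. For $n\ge5$ we can take $T$ independent of $p$.}

\prf{Proof.}
For $n\ge5$ let $T(\xi,p)=(\xi_1,\dots,\xi_5)$, regard $\R^5$ as a subspace of $\R^n$, and take the $22$ vectors $(\pm u/|u|,1)$. Write \eqref{rel} as $\sum c_uuu^t=0$ with $c_u\sigma(u)>0$, and give both vectors belonging to $u$ the weight $c_u|u|^2$. The mixed entries in \eqref{rel2} cancel in pairs. The last diagonal entry is twice the trace of $\sum c_uuu^t$, so it vanishes too.

For $n=4$ consider $L=6q_0-q_1-2q_2-2q_3-q_4$, which vanishes on $U$. With $x=(c,\,a+a',\,b+b',\,b-b',\,a-a')$ and $d=b-3a/2$ one finds
\[
L=12a'^2+2b'^2+\tfrac{15}2a^2+d\,(10a-2d+4c).
\]
So $L$ has signature $(4,1)$, and there is an isomorphism $T$ with $L(T(\xi,p))=|\xi|^2-p^2$. Each $T^{-1}u$ is a multiple of a vector $(\w_i,1)$ with $|\w_i|=1$, and \eqref{rel} gives \eqref{rel2}. \eop

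From now on $h$ denotes the function of Proposition 2 composed with $T$, and $I$, $A$, $B$ refer to this function. It is continuous and admissible on $\C^{n+1}$, and $A(v_i)=B(v_i)$ has the sign of $\kappa_i$.

\stm{Proposition 3.}{For all small $\ep>0$ there is a compactly supported distribution $f_1\neq0$ in $\R^n$ such that, for every $\w$, the support of $R_\w f_1$ lies in
\[
S_\w=\{p\in\R;\ p^2-1\in\ep I(\w,p)\}.
\]}

\prf{Proof.}
By \eqref{two} and homogeneity,
\begin{equation}\label{lip}
h(e^{\pm i\pi/4}v)\le C|v||\im v|,\qquad v\in\C^{n+1}.
\end{equation}
We use H\"ormander's theorem \cite[Theorem 4.4.4]{Ho}: if $\varphi$ is plurisubharmonic in $\C^m$ and $e^{-\varphi}$ is integrable near $0$, then there is an entire function $G$ with $G(0)=1$ and $\int|G|^2e^{-\varphi}(1+|v|^2)^{-3m}<\infty$. Take $\varphi=2h$, and replace $G$ by its even part. Apply the mean value inequality on balls of radius $1/(1+|v|)$. By the continuity and homogeneity of $h$, and by \eqref{lip}, we obtain for every $\delta>0$ and some $N$
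\begin{equation}\label{G}
|G(v)|\le C_\delta e^{h(v)+\delta|v|^2},\qquad |G(e^{\pm i\pi/4}v)|\le C(1+|v|)^Ne^{C|v||\im v|}.
\end{equation}

Write $G(\sqrt t\,v)=\sum P_k(v)t^k/k!$. Here $P_k$ is a homogeneous polynomial of degree $2k$, $P_0=1$, and $|P_k(v)|\le C^{k+1}|v|^{2k}$. The Borel transform
\begin{equation}\label{borel}
\mathcal B(v,w)=\sum_{k\ge0}P_k(v)w^{-k-1}
\end{equation}
converges for $|w|>C|v|^2$. By P\'olya's theorem \cite[Lecture 9]{Le} and \eqref{G}, it continues analytically to all $w\notin I(v)$, and
\begin{equation}\label{lap}
\mathcal B(v,w)=\int_0^{e^{i\theta}\infty}G(\sqrt t\,v)e^{-tw}\,dt\qquad\text{if }\re(e^{i\theta}w)>H(e^{i\theta},v).
\end{equation}
These integrals converge locally uniformly, so $\mathcal B$ is holomorphic in $(v,w)$ on the open set $w\notin I(v)$. Define
\[
\Phi(\xi,z)=\frac z\ep\,\mathcal B\Big((\xi,z),\ \frac{z^2-\xi\cdot\xi}\ep\Big).
\]
This will be the Cauchy transform of $Rf_1$.

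For small $\ep$ the series \eqref{borel} converges when $|\xi|\le|z|/2$, $z\ne0$. It shows that $\Phi$ is homogeneous of degree $-1$ there. Hence
\[
\Phi(\xi,z)=\sum_{k\ge0}M_k(\xi)z^{-k-1},\qquad |M_k(\xi)|\le C(2|\xi|)^k,
\]
where $M_k$ is a homogeneous polynomial of degree $k$, and $M_0=1+O(\ep)\ne0$.

Next let $\w\in S^{n-1}$. Every $s\in I(\w,z)$ satisfies $|s|\le C(1+|z|^2)$ and, by \eqref{lip}, $|\im s|\le C(1+|z|)|\im z|$. Suppose that $z^2-1\in\ep I(\w,z)$. The first bound gives $z=\pm1+O(\ep)$. The second then gives $|\im z|\le C\ep|\im z|$, so $z$ is real. Thus $\Phi(\w,\cdot)$ is holomorphic outside $S_\w$, and $S_\w$ lies within $O(\ep)$ of $\{\pm1\}$.

We estimate $\Phi(\w,z)$ for $|z|\le3$, uniformly in $\w$. Where $|z^2-1|\ge3/4$ it is bounded, by \eqref{borel}. Elsewhere $|\re z|\ge1/2$, so $w=(z^2-1)/\ep$ has $|\im w|\ge|\im z|/\ep$. Integrate in \eqref{lap} along the imaginary half axis on which $e^{-tw}$ decays. For small $\ep$ the second estimate in \eqref{G} gives $|\Phi(\w,z)|\le C|\im z|^{-N-1}$, with $C$ depending on $\ep$.

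The entire function $F(\xi)=\sum(-i)^kM_k(\xi)/k!$ is of exponential type. For real $\tau$,
\[
F(\tau\w)=\frac1{2\pi i}\oint e^{-i\tau z}\Phi(\w,z)\,dz ,
\]
where we integrate around the rectangle $|\re z|\le2$, $|\im z|\le1/(1+|\tau|)$. The preceding estimates show that $F$ grows at most polynomially on $\R^n$. By the Paley--Wiener--Schwartz theorem $F=\widehat f_1$ for a compactly supported distribution $f_1$, and $F(0)=M_0\ne0$.

The moments of $R_\w f_1$ are the $M_k(\w)$. So $\sca{R_\w f_1}{(z-p)^{-1}}=\Phi(\w,z)$ for large $z$, and hence for all non-real $z$. Up to a constant factor, a compactly supported distribution is the jump of its Cauchy transform across the real axis. Therefore $R_\w f_1$ is supported in $S_\w$. \eop

\prf{End of proof of Theorem 3.}
Since $A$ and $B$ are continuous, we can choose smooth functions $\alpha,\beta$ on $S^{n-1}$ with
\begin{gather*}
2\alpha(\w)<A(\w,1)\le B(\w,1)<2\beta(\w),\\
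\alpha(\w_i)>0\ \text{ if }\kappa_i>0,\qquad \beta(\w_i)<0\ \text{ if }\kappa_i<0 .
\end{gather*}
For $n\ge5$ the interval $I(\w,1)$ is even in $\w$, and we take $\alpha,\beta$ even. For small $\ep$ the functions $1+\ep\alpha$ and $1+\ep\beta$ are the supporting functions of convex bodies $K\subset D$.

A positive $p\in S_\w$ has the form $1+\ep s/2+o(\ep)$ with $s\in I(\w,1)$, uniformly in $\w$. So for each small $\ep$ there is $\eta>0$ such that
\[
\rho_K(\w)+2\eta\le p\le\rho_D(\w)-2\eta
\]
for all $\w$ and all such $p$. The negative points are accounted for by $S_{-\w}=-S_\w$. Let $f$ be the convolution of $f_1$ with a non-zero smooth function supported in $|x|\le\eta$. Then $f\ne0$ is smooth, and $Rf$ vanishes on every hyperplane meeting $K$. It also vanishes for $p>\rho_D(\w)-\eta$. Helgason's support theorem \cite{He} says that a compactly supported smooth function vanishes outside a compact convex set if its integrals over all hyperplanes missing that set are zero. Hence $f$ is supported in the interior of $D$. This proves (i).

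Let $c$ be the smallest of the numbers $|\beta(\w_i)|$ with $\kappa_i<0$. Suppose that $K\subset E\subset(1+c\ep)D$ for an ellipsoid $E$, and write $\rho_E(\xi)=x^0\cdot\xi+\sqrt{Q(\xi)}$. The quadratic form
\[
\widetilde Q(\xi,p)=Q(\xi)-(p-x^0\cdot\xi)^2
\]
is positive if the hyperplane $x\cdot\xi=p$ meets the interior of $E$, and negative if it misses $E$. If $\kappa_i>0$, then $\rho_K(\w_i)>1$, so $\widetilde Q(v_i)>0$. If $\kappa_i<0$, then $\rho_E(\w_i)\le(1+c\ep)(1-c\ep)<1$, so $\widetilde Q(v_i)<0$. Thus $\sum\kappa_i\widetilde Q(v_i)>0$, contradicting \eqref{rel2}. This proves (ii). \eop

\end{document}
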